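\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage{enumitem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mk}{\mathbf{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the differential transcendence of the fermionic angular eigenvalues in the Kerr metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The angular eigenvalues of the massive Dirac equation in the Kerr metric obey a quasi-linear first order PDE in the variables $\mu=am$ and $\nu=a\omega$. We prove that they satisfy no algebraic ordinary differential equation, of any order, along any algebraic curve on which $\nu^2-\mu^2$ is not constant. This covers their dependence on the spin parameter, the particle energy and the particle mass, apart from the solvable case $\omega=\pm m$. We also show that every algebraic PDE for the eigenvalues is a consequence of the known one. The proof rests on a quantization condition for large complex parameters and on H\"older's theorem for the Gamma function. Finally, we use the same condition to obtain a two-term asymptotic formula for each eigenvalue in the case of a rapidly rotating naked singularity.
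\end{abstract}
\maketitle

\section{Introduction}
When the Dirac equation is separated in the geometry of a rotating black hole (BH), the angular part of the spinor is governed by the Chandrasekhar-Page (CP) equations \cite{Chandra,Page}. Their eigenvalue $\lambda$ enters the radial equation, and it is therefore needed in any study of scattering or bound states. It depends on the spin parameter $a$, the particle mass $m$ and the particle energy $\omega$ through the products $\mu=am$ and $\nu=a\omega$.

Much is known about this dependence. Recurrence relations and power series were obtained by \cite{Suff,Kalnins,Dolan}, and eigenvalue bounds by \cite{Monika,Boulton}. For $\nu=\pm\mu$ there are closed formulae \cite{Suff,BSW}. Moreover, \cite{BSW} found a quasi-linear first order partial differential equation (PDE) for $\lambda(\mu,\nu)$ whose characteristics reduce to the third Painlev\'e equation, and discussed whether the eigenvalues have a closed form. That PDE was later placed in a general deformation theory of Hamiltonian systems \cite{Schmid21}, which also applies to the spheroidal wave equation \cite{Schmid24}. For large parameters, the massless case was treated in \cite{BRW,COW}, while for $m\neq0$ the linear growth of the eigenvalues was studied numerically in \cite{Dolan}.

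It is natural to ask whether $\lambda$ also satisfies an ordinary differential equation (ODE). A first order ODE was proposed in \cite{BN}, but \cite{Dolan} found an error in its derivation. The work closest to ours is that of Batic, Abdul Karim and Nowakowski \cite{BAN}. They recovered an ODE on the line $\nu=\mu$, and showed that the deformation equation of \cite{Schmid21} yields no ODE in $\mu$ or in $\nu$ when the deformation matrix is taken from a certain four-parameter family. Their argument concerns quasi-linear first order equations arising from this ansatz. It leaves open other deformation matrices, equations of higher order or degree, and other relations between $\mu$ and $\nu$.

In the present work, we exclude all algebraic ODEs along every algebraic curve in the $(\mu,\nu)$-plane on which $\nu^2-\mu^2$ is not constant. As a consequence, we determine all algebraic PDEs satisfied by the eigenvalues. The idea is to continue an eigenvalue analytically until $\sqrt{\nu^2-\mu^2}$ is large and almost imaginary. There, a hypothetical ODE degenerates into an ODE for the Gamma function, which is impossible by H\"older's theorem \cite{Holder}. Quantization conditions containing Gamma functions are familiar from double well problems \cite{ZJ}, exponentially small corrections for the scalar spheroidal equation are discussed in \cite{Meynig}, and our matching along progressive paths is a standard technique \cite{Olver}. What is needed here is a condition which is uniform in the ratio $\mu/\nu$, together with a proof that every eigenvalue can be continued into its range of validity.

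The paper is arranged as follows. Section~\ref{CP} recalls the eigenvalue problem and states the results on differential equations. The quantization condition is derived in Section~\ref{QC}, and the analytic continuation is carried out in Section~\ref{AC}. Section~\ref{NODE} completes the proofs. In Section~\ref{NS} we find the behaviour of the eigenvalues as $a\to\infty$, which corrects the formula proposed in \cite{BAN}. Section~\ref{Concl} contains our conclusions.

\section{Algebraic differential equations and the CP equations}\label{CP}
Let $\kappa\in\mathbb{Z}+\frac12$ be the azimuthal quantum number, let $\sigma_1,\sigma_3$ be the real Pauli matrices and let $J=\sigma_3\sigma_1$. In terms of $S=(S_1,S_2)^T=\sqrt{\sin\vartheta}\,(S_{+\frac12},S_{-\frac12})^T$, the CP equations are the eigenvalue problem $(A_0+T)S=\lambda S$ in $L^2((0,\pi),\C^2)$ with
\begin{equation}
A_0=J\frac{d}{d\vartheta}-\frac{\kappa}{\sin\vartheta}\,\sigma_1,\qquad T=-\nu\sin\vartheta\,\sigma_1-\mu\cos\vartheta\,\sigma_3 .
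\end{equation}
We use the following facts from \cite[Sections II and III]{BSW}.
\begin{enumerate}[label=(\alph*)]
\item $A_0$ is self-adjoint on its maximal domain and has compact resolvent. Its eigenvalues are simple and equal to $\sgn(n)(|\kappa|+|n|-\frac12)$, $n\in\mathbb{Z}\setminus\{0\}$.
\item For real $\mu,\nu$ they continue to simple real analytic eigenvalues $\lambda_n(\mu,\nu)$, which satisfy
\begin{equation}\label{PDE}
\Pi:=(\mu-2\nu\lambda)\frac{\partial\lambda}{\partial\mu}+(\nu-2\mu\lambda)\frac{\partial\lambda}{\partial\nu}+2\mu(\kappa+\nu)=0 .
\end{equation}
\item For complex $\mu,\nu$ the eigenvalues are the zeros of two entire functions $\Delta_\varepsilon(\lambda,\mu,\nu)$, $\varepsilon=\pm1$. The equation $\Delta_\varepsilon=0$ says that the solution which is square integrable at $\vartheta=0$ has $S_2(\pi/2)=\varepsilon S_1(\pi/2)$. The eigenfunctions are $\Oo(\sin^{|\kappa|}\vartheta)$.
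\end{enumerate}

A holomorphic function $F(t)$ is called \emph{differentially algebraic} if $\mathcal{P}(t,F,F',\dots,F^{(j)})=0$ for some nonzero polynomial $\mathcal{P}$ with complex coefficients. Equivalently, the field generated by $t,F,F',\dots$ has finite transcendence degree over $\C$. This class is closed under algebraic operations, differentiation, integration, composition and inversion (see the survey \cite{Rubel}). H\"older's theorem \cite{Holder} states that it does not contain $\Gamma(t)$.

Let $\mathcal{C}$ be an irreducible algebraic curve in the complex $(\mu,\nu)$-plane. By a \emph{branch along $\mathcal{C}$} we mean a holomorphic function on a small disc in $\mathcal{C}$ whose values are eigenvalues. Any non-constant algebraic function on $\mathcal{C}$ may serve as the variable $t$, and the property of being differentially algebraic does not depend on this choice. We will prove the following statements.
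\begin{enumerate}
\item If $\nu^2-\mu^2$ is not constant on $\mathcal{C}$, then no branch along $\mathcal{C}$ is differentially algebraic.
\item For each $n$, the functions $\mu,\nu,\lambda_n,\partial_\nu\lambda_n,\partial_\nu^2\lambda_n,\dots$ are algebraically independent over $\C$. A polynomial $\mathcal{P}$ in $\mu,\nu,\lambda$ and the partial derivatives of $\lambda$ vanishes identically for $\lambda=\lambda_n$ if and only if, for some $j\geq0$, the polynomial $(\mu-2\nu\lambda)^j\mathcal{P}$ lies in the ideal generated by $\Pi$ and its total derivatives.
\item For all real $c$ outside a countable set, no $\lambda_n$ is differentially algebraic along the hyperbola $\nu^2-\mu^2=c$.
\end{enumerate}
In particular, $\lambda_n$ satisfies no algebraic ODE in $\omega$ or in $m$ when $a\neq0$, and none in $a$ when $\omega^2\neq m^2$. In the latter case there is also none in the BH mass $M$, whether $a=M$ or the angular momentum $aM\neq0$ is held fixed.

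We conclude this section with an identity and an eigenvalue count. Direct multiplication gives
\begin{equation}
A_0T+TA_0=2\kappa\nu-\mu\sin\vartheta\,\sigma_1-\nu\cos\vartheta\,\sigma_3,\qquad T^2=\mu^2+\tau^2\sin^2\vartheta,\qquad \tau^2:=\nu^2-\mu^2 .
\end{equation}
The first relation shows that $T$ preserves the domain of $A_0$. Let $B=A_0-\frac12$. Then every eigenfunction lies in the domain of $B^2$, and expanding $(B+T)^2$ we find
\begin{equation}\label{square}
B^2S+\tau^2\sin^2\vartheta\,S+(\nu-\mu)(\sin\vartheta\,\sigma_1-\cos\vartheta\,\sigma_3)S=\E S,\qquad
\E:=\left(\lambda-\tfrac12\right)^2-\mu^2-2\kappa\nu .
\end{equation}
For $\nu=\mu$ this says that $\E$ is an eigenvalue of $B^2$, which gives back the algebraic eigenvalues of \cite{Suff,BSW}. The line $\nu=-\mu$ is reduced to this case by $S\to\sigma_3S$. Hence, by statement 1, \emph{these are the only two straight lines along which an ODE exists.}

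The eigenvalues of $B$ are half-odd integers, and by (\ref{square}) the number $(\lambda-\frac12)^2$ is at distance $\Oo(1+|\mu|^2+|\nu|^2)$ from the spectrum of $B^2$. Therefore, for a suitable constant $C$, the circles
\begin{equation}\label{circles}
|\lambda-\tfrac12|=j,\qquad j\in\mathbb{N},\quad j\geq C(1+|\mu|^2+|\nu|^2),
\end{equation}
contain no eigenvalue of $A_0+tT$ for $0\leq t\leq1$. The ranks of the associated Riesz projections do not depend on $t$. Thus there are at most $2j$ eigenvalues inside the $j$-th circle. Between this circle and the next there are at most two, and they satisfy $|\E|\geq j^2/2$ if $C$ is large enough.

\section{A quantization condition for large complex parameters}\label{QC}
For large real parameters the eigenfunctions concentrate at the poles if $|\nu|>|\mu|$, and at the equator if $|\nu|<|\mu|$. In order to treat both regimes at once, we consider on $(0,\pi/2)$ the slightly more general system
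\begin{equation}\label{gen}
\frac{dS}{d\vartheta}=(-Q\sigma_3+P\sigma_1-\lambda J)S,\qquad Q=\frac{\kappa}{\sin\vartheta}+\nu\sin\vartheta,\qquad P=\frac{\rho}{\cos\vartheta}+\mu\cos\vartheta,
\end{equation}
with fixed $\kappa,\rho\in\frac12\mathbb{Z}$. At $\vartheta=0$ we require that $\vartheta^{-|\kappa|}S$ tend to a nonzero multiple of $(0,1)^T$ (\emph{type $+$}, allowed if $\kappa\geq0$) or of $(1,0)^T$ (\emph{type $-$}, allowed if $\kappa\leq0$). At $\vartheta=\pi/2$ we require that $(\cos\vartheta)^{-|\rho|}S$ tend to a nonzero multiple of $(1,\varepsilon)^T$, where $\varepsilon=\pm1$ and $\varepsilon\rho\leq0$. The CP problem is the case $\rho=0$, with both values of $\varepsilon$. This family of problems has three symmetries.
\begin{enumerate}[label=(S\arabic*)]
\item $S\to\sigma_3S$ reverses the signs of $\rho,\mu,\lambda,\varepsilon$.
\item $S\to JS$ reverses the signs of $\kappa,\rho,\mu,\nu,\varepsilon$ and the type.
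\item $S(\vartheta)\to(\sigma_1+\sigma_3)S(\frac\pi2-\vartheta)$ interchanges $(\kappa,\nu)$ with $(\rho,\mu)$. The new type is $-\varepsilon$, and the new $\varepsilon$ is minus the old type.
\end{enumerate}
We extend the definition of $\E$ by $\E=(\lambda-\frac12)^2-\mu^2-2\kappa\nu-2\rho\mu$. Then (S2) preserves $\E$, while (S3) replaces $\E$ by $\E-\tau^2$ and $\tau^2$ by $-\tau^2$. Both preserve $\lambda$ and $|\nu-\mu|$.

Let $\tau\neq0$ and $k=\kappa+\frac12$. We introduce $h=\mu/(\nu+\tau)$ and a new spectral parameter $r$, so that
\begin{equation}\label{param}
\mu=\frac{2h\tau}{1-h^2},\qquad \nu=\frac{(1+h^2)\tau}{1-h^2},\qquad \lambda=\mu+\rho+L,\qquad L=kh+(1-h^2)r .
\end{equation}
Given a scale $\gamma\neq0$, we further set
\begin{equation}
\beta=\frac r\gamma,\qquad p=h\gamma,\qquad q=\frac{\gamma^2}{4\tau},\qquad \alpha=p+q\beta,\qquad N=\alpha\beta=hr+\frac{r^2}{4\tau},
\end{equation}
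and we define
\begin{equation}\label{G}
\begin{aligned}
&\text{type }+:&\quad G_1&=\frac{1}{\Gamma(k-N)},&\quad G_2&=-\frac{\beta\,e^{i\pi(k-N)}}{\Gamma(1+N)},\\
&\text{type }-:&\quad G_1&=\frac{\alpha}{\Gamma(1-N)},&\quad G_2&=\frac{e^{-i\pi N}}{\Gamma(1-k+N)} .
\end{aligned}
\end{equation}
Note that $G_1$ and $G_2$ have no common zero. For type $+$ their zeros require $N>0$ and $N\leq0$, respectively, and for type $-$ they require $N\geq0$ and $N<0$.

The result of this section is the following. \emph{Let $\phi\in\{\pi/4,3\pi/4\}$, let $\tau$ be large in the sector $\mathcal{S}_\phi=\{|\arg\tau-\phi|<\pi/3\}$, and let the complex numbers $1/\gamma,p,q,\beta$ be bounded by a fixed constant. Then $\lambda$ is an eigenvalue if and only if}
\begin{equation}\label{quant}
G_1+o(1)=\varepsilon\,e^{i\pi|\rho|}\,\gamma\,e^{-2\tau}(4\tau)^{2N-k}\,\bigl(G_2+o(1)\bigr).
\end{equation}
\emph{The two error terms are holomorphic in $(\tau,h,\gamma,\beta)$ and tend to zero uniformly as $\tau\to\infty$.}

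To prove it, let $z=\cos\vartheta$ and $y=(S_1\sqrt{\cot(\vartheta/2)},\,S_2\sqrt{\tan(\vartheta/2)})^T$. From now on in this section a prime denotes $d/dz$. System (\ref{gen}) becomes
\begin{equation}
y'=\left[\nu\sigma_3+\mu J-\frac\rho z\sigma_1+\frac{k\sigma_3+LJ+Lz\sigma_1}{1-z^2}\right]y .
\end{equation}
The substitution $w=(1+h\sigma_1)y$ diagonalizes the constant term. With $s=h(hr-k)$ we obtain
\begin{equation}\label{w}
w'=\begin{pmatrix}d&f\\ g&-d\end{pmatrix}w,\qquad
d=\tau+\frac{k-2hr}{1-z^2},\quad f=\frac{r}{1-z}+\frac{s}{1+z}-\frac\rho z,\quad g=-\frac{s}{1-z}-\frac{r}{1+z}-\frac\rho z .
\end{equation}
Our assumptions give $hr=\Oo(1)$, $r=\Oo(\gamma)$, $s=\Oo(1/\gamma)$ and $\gamma^2=\Oo(\tau)$. We work in the $z$-plane cut along $(-\infty,0]$ and $[1,\infty)$, with principal branches. Since (\ref{w}) is traceless, the determinant $[\cdot,\cdot]$ of two solutions is constant. Let $u$ and $v$ be the solutions selected by the boundary conditions at $z=1$ and $z=0$, so that the eigenvalue condition is $[u,v]=0$. We compare them with two exponential solutions.

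\subsection{The exponential solutions}
Let $z_\pm=\frac12\mp10e^{-i\phi}$. The segments from $z_\pm$ to points of $[0,1]$ deviate from the directions $\pm e^{-i\phi}$ by an angle smaller than $0.06$. Hence $\pm\re(\tau\,dz)\geq c|\tau||dz|$ along them, with a constant $c>0$. We put
\begin{equation}
\Phi(z)=\tau z+\left(\frac k2-N\right)\log\frac{1+z}{1-z},\qquad\text{so that}\qquad \Phi'=d-\frac{r^2}{2\tau(1-z^2)},
\end{equation}
and define solutions $w^\pm$ by the initial values $w^+=e^{\Phi}(1,g/2\tau)^T$ at $z_+$ and $w^-=e^{-\Phi}(-f/2\tau,1)^T$ at $z_-$.

Consider the segment from $z_\pm$ to $z_*\in\{0,\frac12,1\}$. Let $x=|z-z_*|$, except that $x=1$ if $z_*=\frac12$. On this segment $d-\tau=\Oo(1/x)$, $|f|+x|f'|\leq\widehat f$ and $|g|+x|g'|\leq\widehat g$, where
\begin{equation}
\widehat f=\frac{C|\gamma|}{x},\quad \widehat g=C\left(|\gamma|+\frac{1}{|\gamma|x}\right)\quad\text{if }z_*=1,\qquad
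\widehat f=\widehat g=C\left(|\gamma|+\frac1x\right)\quad\text{otherwise}.
\end{equation}
These majorants do not decrease along the segment, and $\widehat f\,\widehat g=\Oo(|\tau|/x)$ wherever $|\tau|x\geq1$.

The quotient $\xi=w_2^+/w_1^+$ satisfies $\xi'=g-2d\xi-f\xi^2$. Thus $\psi=\xi-g/2\tau$ vanishes at $z_+$ and solves
\begin{equation}
\psi'+2\tau\psi=-\frac{g'}{2\tau}-2(d-\tau)\xi-f\xi^2 .
\end{equation}
As long as $|\xi|\leq\widehat g/|\tau|$, the right-hand side is $\Oo(\widehat g/(|\tau|x))$, and variation of constants gives $\psi=\Oo(\widehat g/(|\tau|^2x))$. This strictly improves the assumed bound on $\xi$ when $|\tau|x\geq R_0$, with $R_0$ a large constant. Both bounds therefore hold on that whole part of the segment.

Next, $(\log w_1^+)'=d+f\xi=d+fg/2\tau+\Oo(1/(|\tau|x^2))$. Since $rs$ and $s$ are bounded, and the terms containing $r\rho$ have only simple poles, we have $fg=-r^2/(1-z^2)+\Oo(x^{-2}+|\gamma|/x)$. Integration gives
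\[
\log w_1^+=\Phi+\Oo\bigl(1/(|\tau|x)\bigr)+\Oo\bigl(|\tau|^{-1/2}\log|\tau|\bigr).
\]
The quotient $w_1^-/w_2^-$ is treated in the same way, with $(\tau,d,f,g)$ replaced by $(-\tau,-d,g,f)$. For $|\tau|x\geq R_0$ on the respective segments we arrive at
\begin{equation}\label{outer}
w^+=e^{\Phi+\delta_+}\begin{pmatrix}1\\ \Oo(\widehat g/\tau)\end{pmatrix},\qquad
w^-=e^{-\Phi+\delta_-}\begin{pmatrix}\Oo(\widehat f/\tau)\\ 1\end{pmatrix},\qquad \delta_\pm=\Oo\left(\frac{1}{|\tau|x}\right)+o(1).
\end{equation}
At $z=\frac12$ this yields $[w^+,w^-]=1+o(1)$. In particular, $w^+$ and $w^-$ are linearly independent.

\subsection{Matching at the end points}
Let $\Mk(a,b,X)={}_1F_1(a;b;X)/\Gamma(b)$. For bounded parameters and $X\to\infty$ in a closed sector inside $|\arg X|<\pi/2$, we have \cite[Section 13.7]{DLMF}
\begin{equation}\label{kummer}
\Mk(a,b,X)=e^XX^{a-b}\left[\frac{1}{\Gamma(a)}+\Oo(X^{-1})\right],\qquad
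\Mk(a,b,-X)=X^{-a}\left[\frac{1}{\Gamma(b-a)}+\Oo(X^{-1})\right].
\end{equation}
Near $z=1$ we set $Y=2\tau(1-z)$, $W=u_1$ and $V=\gamma u_2-pu_1$. Then (\ref{w}) becomes
\begin{equation}\label{model}
\frac{d}{dY}\begin{pmatrix}W\\ V\end{pmatrix}=\left[\frac1Y\begin{pmatrix}-k/2&-\beta\\ 0&k/2\end{pmatrix}+\begin{pmatrix}-1/2&0\\ \alpha&1/2\end{pmatrix}+\Oo(|\tau|^{-1/2})\right]\begin{pmatrix}W\\ V\end{pmatrix},
\end{equation}
where the error is holomorphic and uniform on each fixed disc about $Y=0$. The boundary condition selects the Frobenius solution with exponent $k/2$ for type $+$, where $k\geq\frac12$. For type $-$, where $k\leq\frac12$, it selects the one with exponent $-k/2$ and leading vector $(1,0)^T$. In both cases the Frobenius recursion is non-singular.

If the error term is dropped, $e^{-Y/2}Y^{-k/2}V$ satisfies Kummer's equation in $-Y$ with parameters $N$ and $k$. The selected solutions are then
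\begin{equation}\label{modelsol}
\begin{aligned}
&\text{type }+:&\quad (W,V)&=e^{Y/2}Y^{k/2}\bigl(-\beta\,\Mk(N+1,k+1,-Y),\ \Mk(N,k,-Y)\bigr),\\
&\text{type }-:&\quad (W,V)&=e^{Y/2}Y^{-k/2}\bigl(\Mk(N-k+1,1-k,-Y),\ \alpha Y\,\Mk(N-k+1,2-k,-Y)\bigr).
\end{aligned}
\end{equation}
We normalize $u$ to have the same leading term at $Y=0$. A Frobenius solution depends continuously on the holomorphic part of the coefficient matrix, so (\ref{modelsol}) holds up to $o(1)$ on $|Y|=R$ for each fixed $R$.

Take $R$ large, and let $\eta$ denote any quantity of size $\Oo(1/R)+o(1)$, where the constant in the first term does not depend on $R$. Up to an angle $0.06$, the argument of $Y$ is $\arg\tau-\phi$ on the segment from $z_+$, and $\pi+\arg\tau-\phi$ on the segment from $z_-$. At the points with $|Y|=R$ on these two segments, (\ref{kummer}) gives respectively
\begin{equation}
(W,V)=e^{Y/2}Y^{k/2-N}\,(\eta,\ G_1+\eta),\qquad (W,V)=e^{-Y/2}Y^{N-k/2}\,(G_2+\eta,\ \Oo(1)).
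\end{equation}
At the same points $e^\Phi=\Lambda e^{-Y/2}Y^{N-k/2}(1+o(1))$ with $\Lambda=e^\tau(4\tau)^{k/2-N}$. Moreover, (\ref{outer}) gives $\gamma w_2^+/w_1^+=\Oo(1)$ at the first point and $w_1^-/(\gamma w_2^-)=\Oo(1/R)$ at the second. It follows that $\gamma\Lambda^{-1}[w^+,u]=G_1+\eta$ and $\Lambda[u,w^-]=G_2+\eta$. The left-hand sides do not depend on $R$. Letting first $\tau$ and then $R$ tend to infinity, we conclude that
\begin{equation}\label{wr1}
[w^+,u]=\gamma^{-1}\Lambda\,(G_1+o(1)),\qquad [u,w^-]=\Lambda^{-1}(G_2+o(1)).
\end{equation}

Near $z=0$ we set $Z=\tau z$ and obtain $dw/dZ=[\sigma_3-\rho\sigma_1/Z+\Oo(|\tau|^{-1/2})]w$. With $\varrho=|\rho|$ and a suitable normalization, the same argument gives
\begin{equation}
v=\Gamma(\varrho+1)(2Z)^{\varrho}e^{-Z}\bigl(\Mk(\varrho+1,2\varrho+1,2Z),\ \varepsilon\,\Mk(\varrho,2\varrho+1,2Z)\bigr)^T+o(1)\qquad\text{on }|Z|=R .
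\end{equation}
By (\ref{kummer}), this equals $e^Z(1+\eta,\eta)^T$ on the segment from $z_-$. On the segment from $z_+$, where $|\arg Z-\pi|<\pi/2$, it equals $e^{-Z}(\eta,\varepsilon e^{i\pi\varrho}+\eta)^T$. Since $\Phi=Z+o(1)$ at these points, (\ref{outer}) yields
\begin{equation}\label{wr0}
[v,w^-]=1+o(1),\qquad [w^+,v]=\varepsilon e^{i\pi\varrho}+o(1).
\end{equation}
All four determinants are holomorphic in the parameters. Inserting (\ref{wr1}) and (\ref{wr0}) into the identity
\[
[u,v][w^+,w^-]=[u,w^-][w^+,v]-[w^+,u][v,w^-]
\]
proves (\ref{quant}).

At this point a check is available. For $\kappa=-\frac12$, $\rho=0$ and $\lambda=\mu$ we have $k=r=0$, and (\ref{w}) is simply $w'=\tau\sigma_3w$. The exact eigenvalue condition is $h=\varepsilon e^{-2\tau}$, which is (\ref{quant}) with the error terms removed. Along this transcendental curve the eigenvalue is elementary, so the algebraicity of $\mathcal{C}$ in statement 1 cannot be dropped.

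\section{Analytic continuation of the eigenvalues}\label{AC}
We return to the CP problem and fix a branch along a curve $\mathcal{C}$ on which $\tau^2$ is not constant. Our aim is to continue it into the range where (\ref{quant}) holds. For the elementary properties of analytic sets used below we refer to \cite{Chirka}.

Over the normalization of $\mathcal{C}$ the eigenvalues form a closed analytic curve with discrete fibres. Let $\Zs_0$ be its irreducible component containing the given branch. Over a relatively compact open set, the circles (\ref{circles}) with large $j$ contain no eigenvalue, so the part of $\Zs_0$ inside each of them is a finite branched covering. The projection of $\Zs_0$ is therefore open and closed, and hence it is onto.

The function $\tau^2$ has a pole at some point at infinity of $\mathcal{C}$. After passing to a finite covering, we can parametrize a punctured neighbourhood of this point by a large variable $\zeta$. Here $\mu$ and $\nu$ are meromorphic at $\zeta=\infty$, and $\tau=\zeta^{2b}$ with $b\in\mathbb{N}$. Let $\Zs_1$ be an irreducible component of the pull-back of $\Zs_0$. As before, it has points over every large $\zeta$. Being irreducible, it lies in the zero set of one of the functions $\Delta_\varepsilon$. Since $(\nu-\mu)(\nu+\mu)=\tau^2$, we may assume by (S1) that $\nu-\mu=\Oo(\tau)$. For a normalized eigenfunction, (\ref{square}) then gives
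\begin{equation}\label{range}
\E=\|BS\|^2+\tau^2\|S\sin\vartheta\|^2+\Oo(\tau).
\end{equation}

We claim that \emph{$\Zs_1$ contains a sequence with $\zeta\to\infty$ on which $\E/\tau$ or $(\E-\tau^2)/\tau$ is bounded.} Suppose the contrary, that is,
\begin{equation}\label{contra}
|\E/\tau|\to\infty\quad\text{and}\quad|(\E-\tau^2)/\tau|\to\infty\qquad\text{uniformly on $\Zs_1$ as $\zeta\to\infty$.}
\end{equation}
We reach a contradiction in three steps.

(i) \emph{One sheet of $\Zs_1$ has a Puiseux expansion at infinity.} Let $F_j(\zeta)=\sum\E^{-j}$ for $j\geq1$, where the sum runs over the points of $\Zs_1$ above $\zeta$, counted with the multiplicities of the covering. For large $\zeta$ we have $|\E|\geq1$. By the count following (\ref{circles}), the sums converge locally uniformly and are $\Oo(1+|\mu|^2+|\nu|^2)$. Hence each $F_j$ is holomorphic for large $\zeta$ and meromorphic at infinity.

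On the ray $\zeta>0$, (\ref{range}) and (\ref{contra}) imply $\re\E^{-1}\geq\frac12|\E|^{-1}$ for large $\zeta$. On this ray, therefore, $F_1\neq0$ and $|F_j|\leq(2|F_1|)^j$. It follows that every quotient $F_j/F_1^j$ is holomorphic at infinity. Choose $R$ so large that $F_1\neq0$ for $R\leq|\zeta|<\infty$, and consider
\begin{equation}
D(x,\zeta)=\prod\left(1-\frac{x}{F_1\E}\right)=1-x+\sum_{j\geq2}D_j(\zeta)x^j,
\end{equation}
where the product runs over the same points. By Newton's identities the $D_j$ are polynomials in the above quotients, so they are holomorphic for $R\leq|\zeta|\leq\infty$. On the circle $|\zeta|=R$ the eigenvalue count gives $|D|\leq\exp(C+C|x|^{1/2})$. Cauchy's estimates in $x$ and the maximum principle for the $D_j$ show that $D$ extends holomorphically to $\zeta=\infty$, and the extension obeys the same bound.

The entire function $D(x,\infty)$ is non-constant and of order at most $\frac12$, so it has a zero. By the Weierstrass preparation theorem and Puiseux's theorem, $D(x(\zeta),\zeta)=0$ for some convergent Puiseux series $x(\zeta)$. Thus $\E=x(\zeta)/F_1(\zeta)$ is a convergent series $\sum c_\iota\tau^\iota$ with rational exponents $\iota$ bounded above. For all large $|\tau|$ and all real values of $\arg\tau$, its sum is a value of $\E$ on $\Zs_1$.

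(ii) \emph{This series has the form $\E=c_2\tau^2+\Oo(\tau)$ with $c_2$ real and $c_2\neq0,1$.} On each ray $\arg\tau=\pi l/2$, $l\in\mathbb{Z}$, (\ref{range}) gives $\im\E=\Oo(\tau)$. Hence $c_\iota e^{i\pi\iota l/2}$ is real for all $l$ whenever $\iota>1$. A nonzero term with $\iota>1$ must therefore have a real coefficient and an even integer exponent. Exponents $\iota\geq4$ cannot occur, because $|\im\E|\leq|\tau|^2+\Oo(\tau)$ in all directions. Finally, (\ref{contra}) excludes $c_2=0$ and $c_2=1$.

(iii) \emph{No such eigenvalue exists for imaginary $\tau^2$.} Let $\tau^2=it$ with $t\to+\infty$, and let $\chi=\sin^2\vartheta-c_2$. In this step a prime denotes $d/d\vartheta$. By (\ref{square}), a normalized eigenfunction satisfies
\begin{equation}
\|B^2S+it\chi S\|=\Oo(t^{1/2}).
\end{equation}
The real part of the scalar product with $S$ gives $\|BS\|=\Oo(t^{1/4})$. Next we take the imaginary part of the scalar product with $\chi S$, and use $B(\chi S)=\chi BS+\chi'JS$. This gives $t\|\chi S\|^2\leq C(t^{1/4}+t^{1/2}\|\chi S\|)$, and hence $\|\chi S\|=\Oo(t^{-3/8})$. Since $\chi'/\sin\vartheta$ is bounded, we also have $\|\chi'S'\|\leq\|BS\|+C$. An integration by parts now yields
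\begin{equation}
\|\chi'S\|^2=-\int_0^\pi\chi\left(\chi''|S|^2+2\chi'\re S^\dagger S'\right)d\vartheta\leq C\|\chi S\|\,(1+\|BS\|)=\Oo(t^{-1/8}).
\end{equation}
However, $\chi^2+\chi'^2$ has a positive minimum on $[0,\pi]$ because $c_2\neq0,1$. This contradicts $\|S\|=1$ and proves the claim.

It remains to express the claim in the variables of Section~\ref{QC}. After applying (S3) if necessary, we have a problem of the form (\ref{gen}) and a sequence on which $\E=\Oo(\tau)$ and $\nu-\mu=\Oo(\tau)$. Put $L_1=\lambda-\frac12-\mu=L+\rho-\frac12$. By (S2) and passage to a subsequence we may assume that $|L_1|\leq|L_1+2\mu|$, which also implies $|\mu|\leq|L_1+2\mu|$. Hence
\begin{equation}
|L_1|\max(|L_1|,|\mu|)\leq|L_1(L_1+2\mu)|=|\E+2\kappa\nu+2\rho\mu|\leq C(|\tau|+|\mu|),
\end{equation}
and so $L_1^2=\Oo(\tau)$.

Since $h^2=(\nu-\tau)/(\nu+\tau)$, we can choose the sign of $\tau$ so that $h$ is holomorphic at $\zeta=\infty$. Now $\tau$ equals $\zeta^{2b}$ times a fourth root of unity. From (\ref{param}) we obtain
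\begin{equation}
\E=L_1^2+\nu-\mu-2\tau(k-2hr),\qquad r=L-kh+h^2r .
\end{equation}
The first relation shows that $hr=\Oo(1)$ on the sequence, and the second then shows that $r=\Oo(|\tau|^{1/2})$. Let $\gamma=\zeta^l$, where $l$ is the smaller of $b$ and the order of vanishing of $h$ at infinity. Then $\beta=r/\gamma$ is bounded on the sequence, and
\begin{equation}\label{pq}
p=p_0+\Oo(1/\zeta),\qquad q=q_0+\Oo(1/\zeta),\qquad (p_0,q_0)\neq(0,0).
\end{equation}
Complex conjugation preserves the class of problems under consideration. Using it if necessary, and taking a further subsequence, we may assume that $\beta\to\beta_*$ and that $\zeta$ stays in one sector which is mapped bijectively onto $\mathcal{S}_\phi$. Over this sector we use $(\tau,\beta)$ as coordinates.

\section{Non-existence of further differential equations}\label{NODE}
We first prove statement 1. Let $N_0,G_1^0,G_2^0$ be the functions of $\beta$ obtained from $N,G_1,G_2$ by setting $p=p_0$ and $q=q_0$. The polynomial $N_0$ is not constant, and the entire functions $G_1^0,G_2^0$ have isolated zeros and no common zero. By (\ref{pq}) we have $(N-N_0)\log\tau\to0$. Hence, for bounded $\beta$, condition (\ref{quant}) reads
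\begin{equation}\label{quant0}
G_1^0+o(1)=C_0\,e^{-2\tau}(4\tau)^{2N_0+2c_0}\bigl(G_2^0+o(1)\bigr)
\end{equation}
with constants $C_0\neq0$ and $c_0$.

We may assume that $G_1^0G_2^0\neq0$ at $\beta_*$. Indeed, if this product vanishes there, take a small closed disc about $\beta_*$ containing no other zero of it. If $\Zs_1$ meets the boundary circle for arbitrarily large $\tau\in\mathcal{S}_\phi$, we replace our sequence by a convergent sequence of such points. If it does not, the non-empty part of $\Zs_1$ inside the disc projects properly and openly to a truncation of $\mathcal{S}_\phi$, and so it has points over every large $\tau\in\mathcal{S}_\phi$. This is impossible for the following reason. One of $G_1^0,G_2^0$ has no zero on the disc, and $\mathcal{S}_\phi$ contains a ray with $\re\tau>0$ as well as a ray with $\re\tau<0$. Far out on one of these rays the two sides of (\ref{quant0}) cannot be equal.

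On a small disc $\mathbb{D}$ about $\beta_*$ we can now take logarithms in (\ref{quant0}). The result is
\begin{equation}\label{log}
\tau=i\pi\ell+(N_0+c_0)\log4\tau+H(\beta)+o(1),\qquad H=\frac12\log\frac{C_0G_2^0}{G_1^0},\qquad \ell\in\mathbb{Z}.
\end{equation}
The points of our sequence satisfy (\ref{log}) with $\ell\to+\infty$, and they lie in the discs $|\tau-i\pi\ell|\leq\sqrt\ell$. These discs are well inside $\mathcal{S}_\phi$. By Cauchy's estimate for the error term, the right-hand side of (\ref{log}) is a contraction of the $\ell$-th disc when $\ell$ is large, uniformly for $\beta\in\mathbb{D}$. Its fixed point $\tau_\ell(\beta)$ is holomorphic on $\mathbb{D}$ and satisfies
\begin{equation}\label{graph}
\tau_\ell(\beta)=i\pi\ell+(N_0+c_0)\log(4\pi i\ell)+H(\beta)+o(1).
\end{equation}
Near its graph, the solution set of (\ref{quant0}) consists of this connected smooth curve alone. The analytic curve $\Zs_1$ meets the graph for infinitely many $\ell$, and therefore it contains the whole graph for each of these $\ell$.

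On a smaller disc we may use $N_0$ as the coordinate. The error in (\ref{graph}) is holomorphic and uniform, so we can differentiate and obtain
\begin{equation}\label{scales}
\tau_\ell\sim i\pi\ell,\qquad \frac{d\tau_\ell}{dN_0}\sim\log\ell,\qquad \frac{d^j\tau_\ell}{dN_0^j}\to\frac{d^jH}{dN_0^j}\quad(j\geq2).
\end{equation}

Suppose now that the given branch is differentially algebraic with respect to $t$, where $t$ is $\mu$ or $\nu$. By the identity theorem, its ODE holds on the normalization of $\Zs_0$, and hence on that of $\Zs_1$. On this connected surface, $\zeta,\mu,\nu,\lambda$ and the $t$-derivatives of $\lambda$ generate a field of meromorphic functions of finite transcendence degree. This field is stable under $d/dt$ and contains $\tau$ and the non-constant function $N_0$. It is therefore stable under $d/dN_0$. Consequently, a single non-trivial polynomial relation
\begin{equation}
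\sum_{j,l}\tau^j\left(\frac{d\tau}{dN_0}\right)^l\mathcal{P}_{jl}\left(N_0,\frac{d^2\tau}{dN_0^2},\frac{d^3\tau}{dN_0^3},\dots\right)=0
\end{equation}
holds on all the graphs contained in $\Zs_1$. Let $(j,l)$ be the lexicographically largest pair with $\mathcal{P}_{jl}\neq0$. We divide by $\tau^j(d\tau/dN_0)^l$ and let $\ell\to\infty$. By (\ref{scales}) all other terms tend to zero, and we are left with
\begin{equation}
\mathcal{P}_{jl}\left(N_0,\frac{d^2H}{dN_0^2},\frac{d^3H}{dN_0^3},\dots\right)=0 .
\end{equation}
Thus $G_1^0/G_2^0$ is a differentially algebraic function of $N_0$.

By (\ref{G}) and the reflection formula, this quotient is $\Gamma(N_0)\Gamma(N_0-k)$ times a factor built from algebraic functions and exponentials. Recall that $2k\in\mathbb{Z}$. If $k$ is an integer, the product of Gamma functions is a rational multiple of $\Gamma(N_0)^2$. Otherwise, by the duplication formula, it is a rational multiple of $4^{-N_0}\Gamma(2N_0)$. In either case $\Gamma$ would be differentially algebraic, contrary to H\"older's theorem. This proves statement 1.

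We turn to statement 2. A nonzero polynomial relation among $\mu,\nu,\lambda_n,\partial_\nu\lambda_n,\dots$ remains nonzero when $\mu$ is set equal to a suitable real constant $\mu_0$. It would give an ODE along the line $\mu=\mu_0$, which statement 1 excludes. This proves the independence.

The second assertion follows by Ritt's reduction \cite{Ritt}. Order the derivatives $\partial_\mu^j\partial_\nu^l\lambda$ lexicographically by $(j,l)$. Then $\partial_\mu^j\partial_\nu^l\Pi$ equals $(\mu-2\nu\lambda)\partial_\mu^{j+1}\partial_\nu^l\lambda$ plus a polynomial in lower derivatives. Hence, after multiplication by a power of $\mu-2\nu\lambda$, any $\mathcal{P}$ is congruent modulo the ideal to a polynomial free of $\mu$-derivatives. By the independence, this remainder vanishes on $\lambda_n$ only if it is zero. The converse holds because $\mu-2\nu\lambda_n$ does not vanish identically.

Finally, we prove statement 3. The vector field $\mathcal{D}=\nu\partial_\mu+\mu\partial_\nu$ is tangent to the hyperbolas and commutes with $\mathcal{D}_0=\mu\partial_\mu+\nu\partial_\nu$. Equation (\ref{PDE}) can be written as
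\[
\mathcal{D}_0\lambda=2\lambda\mathcal{D}\lambda-2\mu(\kappa+\nu).
\]
All derivatives of $\lambda_n$ of order at most $j$ are therefore rational in the $j+3$ functions $\mu,\nu,\lambda_n,\mathcal{D}\lambda_n,\dots,\mathcal{D}^j\lambda_n$. By statement 2, these $j+3$ functions must be algebraically independent.

Consider finitely many distinct monomials in $\lambda,\mathcal{D}\lambda,\dots$. Their Wronskian with respect to $\mathcal{D}$ is a nonzero differential polynomial, so for $\lambda=\lambda_n$ it is a nonzero real analytic function on $\mathbb{R}^2$. Such a function vanishes on at most countably many branches of our hyperbolas, since otherwise it would vanish on every ray of an open sector. If $\lambda_n$ is differentially algebraic along a branch, some finite set of monomials is linearly dependent there, and its Wronskian vanishes on that branch. There are only countably many such sets and countably many $n$, so statement 3 follows.

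\section{Asymptotic formulae for a Kerr naked singularity}\label{NS}
Let $m>0$ and $\omega\neq0$ be fixed and real, let $\Omega=|\omega^2-m^2|^{1/2}$, and let $a\to+\infty$. We distinguish two cases.
\begin{enumerate}[label=(\roman*)]
\item If $|\omega|>m$, then
\begin{equation}\label{as1}
\lambda_n=\varsigma\left(am+\kappa h+\frac{2\Nn\Omega}{m}\right)+\frac h2+o(1),\qquad h=\frac{m}{\omega+\Omega\sgn\omega}.
\end{equation}
Here $\Nn=|\kappa|+\frac12+\lfloor(|n|-1)/2\rfloor$ for $\kappa\omega>0$, and $\Nn=\lfloor|n|/2\rfloor$ for $\kappa\omega<0$. The sign is $\varsigma=\sgn n$ if $\Nn>0$, and $\varsigma=\sgn\kappa$ if $\Nn=0$.
\item If $|\omega|<m$, then
\begin{equation}\label{as2}
\lambda_n=\varsigma\left(a\omega+\kappa+\frac{2\Nn\Omega}{\omega}\right)+\frac h2+o(1),\qquad h=\frac{\omega}{m+\Omega}.
\end{equation}
Here $\Nn=|n|/2$ for $n\kappa>0$, and $\Nn=(|n|-1)/2$ for $n\kappa<0$. The sign is $\varsigma=\sgn(n\omega)$ if $\Nn>0$, and $\varsigma=-1$ if $\Nn=0$.
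\end{enumerate}

To derive these formulae, we apply (S3) in case (ii). In both cases we then have a problem (\ref{gen}) with real parameters and $|\nu|>|\mu|$. We take $\sgn\tau=\sgn\nu$, so that $|h|<1$, and we choose $\gamma=(|h|+|\tau|^{-1/2})^{-1}$, so that $|p|+2|q|^{1/2}=1$. Uniformly in $h$ and for bounded $\beta$, condition (\ref{quant}) reduces to $G+o(1)=0$, where $G=G_1$ for $\tau>0$ and $G=G_2$ for $\tau<0$.

By (\ref{G}), the zeros of $G$ are as follows. If the type equals $\sgn\tau$, they are given by $N=\Nn\sgn\tau$ with $\Nn=|\kappa|+\frac12,|\kappa|+\frac32,\dots$. Otherwise they are given by $N=\Nn\sgn\tau$ with $\Nn=1,2,\dots$, together with one extra zero to which we assign $\Nn=0$. The extra zero is $\beta=0$ for type $+$ and $\alpha=0$ for type $-$.

We first determine the labels at $h=0$. There $\lambda=\rho+\beta|\tau|^{1/2}$, and the zeros of $G$ are the simple zeros $\beta=\pm2\sqrt{\Nn}$. By Rouch\'e's theorem, each choice of boundary conditions gives exactly one eigenvalue near each zero, and no other eigenvalue in a bounded range of $\beta$.

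In case (i) both values of $\varepsilon$ contribute, so each level occurs twice. Moreover, $\lambda_{-n}=-\lambda_n$ at $\mu=0$ by (S1). Counting outwards from zero gives the stated values of $\Nn$.

In case (ii) the transformed problem has $\kappa=0$ and $\tau>0$, and both types contribute. Each of the levels $\Nn=\frac12,1,\frac32,\dots$ occurs once for each sign of $\beta$. The level $\Nn=0$ occurs once, and it has $\varepsilon=+1$ in the original problem. To find its label, we use the original variables, in which $h=0$ means $\nu=0$. On this line zero is never an eigenvalue. Indeed, a real eigenfunction with $\lambda=0$ would satisfy $\frac{d}{d\vartheta}(S_2^2-S_1^2)=2\kappa|S|^2/\sin\vartheta$ and vanish at both poles, which is impossible. Hence $\lambda_{-1}<0<\lambda_1$ on this line, and the level $\Nn=0$ belongs to $n=1$ or $n=-1$.

These two eigenvalues have opposite values of $\varepsilon$ by (S1), and $\varepsilon$ is constant along each $\lambda_n$. For $\mu=\nu=0$ and $\kappa>0$, the eigenfunction for $\lambda_{-1}$ is $\sin^\kappa\vartheta\,(\sin\frac\vartheta2,\cos\frac\vartheta2)^T$, which has $\varepsilon=+1$. Interchanging its components gives the eigenfunction for $\lambda_1$ when $\kappa$ is replaced by $-\kappa$. Thus $\Nn=0$ corresponds to $n=-\sgn\kappa$, and the remaining labels follow by counting.

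We now fix a large $|\tau|$ and move $h$ from zero to its prescribed value, using again the parameters of (\ref{gen}). For $\Nn>0$, consider the root of $\beta(p+q\beta)=\Nn\sgn\tau$ which has the sign of $\mu$. It satisfies $|\beta|(|p|+|q||\beta|)=\Nn$. It is therefore a simple zero of $G$ which depends continuously on $(p,q)$ along the relevant compact arc of $|p|+2|q|^{1/2}=1$, including the end point $q=0$. The same holds for the zero $\beta=0$ when the type is $+$ and $\tau<0$.

The eigenvalue attached to such a zero by Rouch\'e's theorem depends continuously on $h$. It keeps its label, because the $\lambda_n$ do not cross. For fixed $h\neq0$ and $\tau\to\infty$ we have $q\to0$, and hence $r\to\Nn\sgn\tau/h$. Since $(1-h^2)/h=2\tau/\mu$, (\ref{param}) gives
\begin{equation}\label{asgen}
\lambda=\left(\mu+\rho+\kappa h+\frac{2\Nn|\tau|}{\mu}\right)+\frac h2+o(1).
\end{equation}
All the remaining eigenvalues are brought into this situation by (S2), which preserves $h$ and reverses the sign of the bracket in (\ref{asgen}). This proves (\ref{as1}) and (\ref{as2}).

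In particular, $|\lambda_n|\sim a\min(m,|\omega|)$ for every $n$. If we formally let $\omega\to m$, both formulae become $\frac12\pm(am+\kappa)$, in agreement with the exact eigenvalues on the line $\nu=\mu$. The leading term proposed in \cite{BAN} for a rapidly rotating singularity is a particular solution of the PDE with its inhomogeneous term removed. It tends to zero as the spin variable grows, so it does not describe the behaviour of any $\lambda_n$ in this limit.

\section{Conclusions and outlook}\label{Concl}
We have shown that the angular eigenvalues of a massive fermion in the Kerr metric satisfy no algebraic ODE along any algebraic curve on which $\nu^2-\mu^2$ varies. This holds for equations of every order and for every analytic continuation of the eigenvalues, and it does not rely on an ansatz. Along such curves, therefore, the eigenvalues cannot be built from elementary functions, Bessel or hypergeometric functions with fixed parameters, or Painlev\'e transcendents by finitely many algebraic operations, integrations, compositions and inversions. We have also shown that the PDE of \cite{BSW} accounts for all algebraic differential relations satisfied by $\lambda_n(\mu,\nu)$, and we have determined each $\lambda_n$ up to $o(1)$ for a rapidly rotating naked singularity.

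One case remains incomplete. On a hyperbola $\nu^2-\mu^2=c\neq0$ the parameter $\tau$ cannot be sent to infinity, and our argument gives the non-existence of an ODE only for real $c$ outside a countable set. We expect that $c=0$ is the only exception, but we have not proved this.

\bigskip
{\bf Data accessibility} No data were used or generated in this work.

\begin{thebibliography}{99}
\bibitem{Chandra} S. Chandrasekhar, Proc. R. Soc. Lond. A {\bf 349}, 571 (1976).
\bibitem{Page} D. N. Page, Phys. Rev. D {\bf 14}, 1509 (1976).
\bibitem{Suff} K. G. Suffern, E. D. Fackerell and C. M. Cosgrove, J. Math. Phys. {\bf 24}, 1350 (1983).
\bibitem{Kalnins} E. G. Kalnins and W. Miller, J. Math. Phys. {\bf 33}, 286 (1992).
\bibitem{Dolan} S. R. Dolan and J. R. Gair, Class. Quantum Grav. {\bf 26}, 175020 (2009), arXiv:0905.2974.
\bibitem{Monika} M. Winklmeier, \emph{A variational principle for block operator matrices and its application to the angular part of the Dirac operator in curved spacetime}, arXiv:0806.1866.
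\bibitem{Boulton} L. Boulton and M. Winklmeier, \emph{Sharp eigenvalue enclosures for the perturbed angular Kerr-Newman Dirac operator}, arXiv:1410.5357.
\bibitem{BSW} D. Batic, H. Schmid and M. Winklmeier, J. Math. Phys. {\bf 46}, 012504 (2005), arXiv:math-ph/0402047.
\bibitem{Schmid21} H. Schmid, \emph{On the deformation of linear Hamiltonian systems}, J. Math. Anal. Appl. {\bf 499}, 125051 (2021).
\bibitem{Schmid24} H. Schmid, \emph{On the eigenvalues of the spheroidal wave equation}, arXiv:2402.07133.
\bibitem{BRW} R. A. Breuer, M. P. Ryan and S. Waller, Proc. R. Soc. Lond. A {\bf 358}, 71 (1977).
\bibitem{COW} M. Casals, A. C. Ottewill and N. Warburton, \emph{High-order asymptotics for the spin-weighted spheroidal equation at large real frequency}, arXiv:1810.00432.
\bibitem{BN} D. Batic and M. Nowakowski, Class. Quantum Grav. {\bf 25}, 225022 (2008), arXiv:0805.4828.
\bibitem{BAN} D. Batic, S. Hamad Abdul Karim and M. Nowakowski, \emph{On the eigenvalues of the fermionic angular eigenfunctions in the Kerr metric}, Entropy {\bf 24}, 1083 (2022).
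\bibitem{Holder} O. H\"older, Math. Ann. {\bf 28}, 1 (1887).
\bibitem{ZJ} J. Zinn-Justin and U. D. Jentschura, Ann. Phys. {\bf 313}, 197 (2004).
\bibitem{Meynig} M. Meynig, \emph{Non-perturbative asymptotics of the eigenvalues of the spheroidal equation}, arXiv:2503.06780.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\bibitem{Rubel} L. A. Rubel, Amer. Math. Monthly {\bf 96}, 777 (1989).
\bibitem{DLMF} F. W. J. Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{Chirka} E. M. Chirka, \emph{Complex Analytic Sets} (Kluwer, Dordrecht, 1989).
\bibitem{Ritt} J. F. Ritt, \emph{Differential Algebra} (American Mathematical Society, New York, 1950).
\end{thebibliography}

\end{document}
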